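\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\newterm}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\gauss}{\mathsf{Gauss}}
\newcommand{\finstoch}{\mathsf{FinStoch}}
\newcommand{\borelstoch}{\mathsf{BorelStoch}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\dd}{\mathrm{d}}
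\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Finite-Dimensional Markov Categories\\ and the Uniqueness of the Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which filters arise from Markov categories whose beliefs can be stored in finitely many real numbers.
Consider a Markov category of weakly continuous kernels with conditionals and points, and in it a path-connected state space that can be observed through noise.
We prove that if the distributions on this one space have a continuous encoding by finitely many reals, then they are all Gaussian in suitable coordinates.
Every Bayes filter on the space is then a Kalman filter, whatever the observation spaces.
No linear structure, smoothness or exponential family is assumed.
For categories generated by finite spaces and spaces of this kind, we obtain a classification: they embed into $\finstoch\times\gauss$.

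Approximate filters become available once morphisms may depend on the law of their input.
We construct a Markov category with conditionals whose states are Gaussian, and in which the extended and unscented Kalman filters and their smoothers are instances of the abstract recursions.
\end{abstract}

\tableofcontents

\section{Introduction}

A recursive filter maintains a belief about the hidden state of a system and revises it after each observation.
To run for a long time, it has to keep this belief in a memory of fixed size.
The two classical exact filters do so.
The forward algorithm stores a probability vector, and the \newterm{Kalman filter} stores a mean and a covariance matrix.

Fritz, Klingler, McNeely, Shah-Mohammed and Wang~\cite{FKMSW} showed that these are the same algorithm.
They define a \newterm{Bayes filter} in any Markov category with conditionals, and recover the two filters in the categories $\finstoch$ and $\gauss$.
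Any further category of this kind yields a further filter.
They accordingly ask which other filters can be obtained in this way, and name as candidates the nonlinear variants of the Kalman filter and filters on manifolds~\cite[Sections~1 and~4.3.4]{FKMSW}.

The question has two parts.
For exact inference, one wants categories of Markov kernels with finitely many parameters per distribution.
The many conjugate families of Bayesian statistics suggest that there should be a good supply of these.
For approximate inference, one wants to know whether linearization is compatible with the axioms at all.
We show that on a connected state space with noisy observations the first search yields only Gaussians, and that the second has a positive answer.

\subsection{Contributions}

The main result is a rigidity theorem (Theorems~\ref{thm:main} and~\ref{thm:kalman}).
If the beliefs on a path-connected, observable state space form a finite-dimensional set, then the space acquires affine coordinates in which its distributions are Gaussian, its transitions are linear, and its filters are Kalman filters.
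The dimension hypothesis is topological and concerns only the state space.
The observation spaces may be discrete or continuous, and nothing is assumed about their dimension.

It follows that no exact finite-dimensional calculus of this type exists on a circle, a sphere or a rotation group.
Likewise, $\gauss$ cannot be enlarged by a single nonlinear map while staying finite-dimensional.
Allowing finite spaces as well gives an embedding into $\finstoch\times\gauss$ (Theorem~\ref{thm:class}).

On the approximate side, we associate to every Markov category with conditionals a \newterm{mean-field category}, which again has conditionals.
Starting from $\gauss$, this produces the extended and unscented Kalman filters and smoothers (Theorem~\ref{thm:ekf}).

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes the setting, outlines the proof and discusses earlier work.
Section~\ref{sec:conj} shows that finite dimension confines likelihoods to an exponential family.
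Section~\ref{sec:gauss} proves that the resulting distributions are Gaussian.
Section~\ref{sec:filter} draws the consequences for filters and categories, and tests the hypotheses on examples.
Section~\ref{sec:approx} treats approximate filters.

\section{Background and Summary}\label{sec:background}

\subsection{Background on Markov categories}

A \newterm{Markov category} is a symmetric monoidal category with terminal unit $I$, in which every object has a commutative copy morphism compatible with the tensor product~\cite{ChoJacobs,Fritz}.
A \newterm{state} on $X$ is a morphism $I\to X$.
A \newterm{conditional} of $f\colon A\to Y\otimes X$ given $Y$ is a morphism $K\colon A\otimes Y\to X$ such that $f$ is recovered by first drawing $y$ from the $Y$-marginal of $f(a)$ and then drawing $x$ from $K(a,y)$.

The category $\borelstoch$ consists of standard Borel spaces and Markov kernels, and $\finstoch$ is its restriction to finite sets.
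The category $\gauss$ consists of the spaces $\R^d$ and the \newterm{linear Gaussian} kernels $u\mapsto\Nor(Mu+\mu,\Sigma)$, with $\Sigma$ positive semidefinite.
Gaussian measures are allowed to be degenerate throughout.

\begin{defn}
A \newterm{Feller category} is a Markov subcategory $\catC$ of $\borelstoch$ such that:
\begin{enumerate}
\item the objects are nonempty Polish spaces, and tensor products carry the product topology;
\item for every morphism $f$, the map $x\mapsto f(x)$ is weakly continuous;
\item every Dirac measure $\delta_x$ is a state of $\catC$;
\item every morphism $A\to Y\otimes X$ has a conditional in $\catC$.
\end{enumerate}
\end{defn}

Conditions (iii) and (iv) are what one needs to form the Bayes filter and to feed it observed values.
Condition (ii) makes its value at a given observation meaningful.
Both $\finstoch$ and $\gauss$ are Feller categories.
So is $\finstoch\times\gauss$, regarded as the category of spaces $A\times\R^d$ and tensor products of a stochastic matrix with a linear Gaussian kernel.

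Until Section~\ref{sec:approx}, all objects, states and morphisms belong to a fixed Feller category $\catC$.

\begin{defn}
A \newterm{sensor} is a morphism $g\colon X\to Y$ of the form
\[
 g(\dd y\,|\,x)=g(y\,|\,x)\,\nu(\dd y),
\]
where $\nu$ is a $\sigma$-finite measure of full support and the density is strictly positive and jointly continuous.
It is \newterm{injective} if different points $x$ give different measures.
An object is \newterm{observable} if it has a state of full support and is the domain of an injective sensor.
\end{defn}

\begin{defn}
An object $X$ is \newterm{finite-dimensional} if, for some $N$, there is an injection $\catC(I,X)\to\R^N$ that is continuous for the total variation distance.
\end{defn}

This holds, for example, if the states with their weak topology form a finite-dimensional manifold.
We do not require that updating or prediction be given by any particular formula in the $N$ parameters.

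\begin{notn}
We write $[t]=\{0,\dots,t\}$.
For $g\colon X\to Y$, the morphism $g^{(k)}\colon X\to Y^{\otimes k}$ copies its input and applies $g$ to each of the $k$ copies.
The pushforward of a measure $p$ along a map $S$ is $S_*p$.
\end{notn}

A \newterm{hidden Markov model} consists of a state $f_0\colon I\to X_0$, transitions $f_t\colon X_{t-1}\to X_t$ and observation kernels $g_t\colon X_t\to Y_t$ for $t\le n$.
Its Bayes filter $\BF_t$ is a conditional of $x_t$ given $y_{[t]}$, and its Bayes smoother is a conditional of $x_t$ given $y_{[n]}$.
In $\gauss$ these are computed by the Kalman filter and the Rauch--Tung--Striebel (RTS) smoother~\cite[Sections~4.3.4 and~5.3.2]{FKMSW}.

\subsection{Detailed outline}

Fix a path-connected, observable, finite-dimensional object $X$.
Moving observations along paths produces continuous families of posteriors.
The Borsuk--Ulam theorem then confines the log-likelihood ratios of all sensors on $X$ with path-connected output to a single finite-dimensional space $V_X$.
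This much is consistent with the usual conjugate families.

The further constraint comes from the fact that a posterior, as a function of the data, is itself a morphism.
We may repeat one observation $m$ times, draw a hidden state from the posterior, and observe that state again.
The result is a new sensor, whose log-likelihood ratios must also lie in $V_X$.

These ratios are differences of translates of a logarithmic Laplace transform $\psi$.
The case $m=1$ forces $\nabla\psi$ to be an exponential polynomial, and varying $m$ removes the exponentials.
So $\psi$ is a polynomial, and positivity of probability limits its degree to two.

Besides standard measure theory, the proof uses Brouwer's fixed point theorem and the following three results.
\begin{enumerate}
\item \emph{Borsuk--Ulam}~\cite{Matousek}. A continuous map from the $N$-sphere to $\R^N$ takes the same value at some pair of antipodal points.
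\item \emph{Marcinkiewicz}~\cite{Marcinkiewicz}. If the characteristic function of a probability measure on $\R$ is the exponential of a polynomial, then the measure is Gaussian.
\item \emph{Lusin--Souslin}~\cite[Theorem~15.1]{Kechris}. A continuous injection between Polish spaces maps Borel sets to Borel sets.
\end{enumerate}

\subsection{Related work}

\begin{itemize}
\item The link between sufficient statistics of bounded dimension and exponential families is the Darmois--Koopman--Pitman theorem; see~\cite{Koopman,BNP}.
Proposition~\ref{prop:pkd} is a topological version.
Using Borsuk--Ulam against continuous encodings is an idea from the theory of nonlinear widths~\cite{DHM}.

\item Sawitzki~\cite{Sawitzki} and Ferrante and Runggaldier~\cite{FR} obtained exponential-family conditions for finite-dimensional filters in discrete time.
Such conditions do not force Gaussianity, and individual non-Gaussian models with finite-dimensional filters exist~\cite{SM}.
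Our hypothesis is stronger because it requires closure under all the operations of a Markov category with conditionals.

\item Joint laws with conditionals in prescribed exponential families are studied in~\cite{ACS}.
Solving a functional equation and then invoking Marcinkiewicz's theorem is a classical way to characterize the normal law~\cite{KLR}.
The equation we meet is of the type first treated by Levi-Civita~\cite{LC}.
We know of no earlier result that derives the linear structure and the Gaussian law from closure and finite dimension.

\item Kernels that depend on the law of their input go back to McKean~\cite{McKean}.
Families of morphisms indexed by priors appear in the compositional treatment of Bayesian inversion in~\cite{BHS}, and the reading of the unscented transform as a linear regression is from~\cite{LBD}.
Section~\ref{sec:approx} combines these ideas into a Markov category with conditionals.
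Another recent categorical treatment of filtering is~\cite{BK}.
\end{itemize}

\section{Conjugate families in Feller categories}\label{sec:conj}

\subsection{Bayes' rule at every observation}

Conditionals are unique only almost surely, whereas repeated observations may lie in a null set.
We therefore begin by showing that Bayes' formula holds everywhere.

\begin{lem}\label{lem:bayes}
Let $g\colon X\to Y$ be a sensor and $f\colon A\to X$ a morphism.
Then
\[
 m(y\,|\,a)=\int g(y\,|\,x)\,f(\dd x\,|\,a)
\]
is finite and jointly continuous, and the following kernel is a morphism $A\otimes Y\to X$:
\begin{equation}\label{eq:bayes}
 K(\dd x\,|\,a,y)=\frac{g(y\,|\,x)\,f(\dd x\,|\,a)}{m(y\,|\,a)}.
\end{equation}
\end{lem}

\begin{proof}
Draw $x$ from $f(a)$ and $y$ from $g(x)$, and let $K$ be a conditional of $x$ given $y$ in $\catC$.
For each $a$, the number $m(y\,|\,a)$ is finite and~\eqref{eq:bayes} holds for $\nu$-almost every $y$.
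So this is the case on a dense subset of $A\times Y$.

Let $\varphi$ be bounded and continuous on $X$, and let $\chi$ be continuous with compact support in $(0,\infty)$.
On the dense subset we have
\begin{equation}\label{eq:cutoff}
 \int\varphi(x)\,\chi(g(y|x))\,K(\dd x|a,y)
 =\frac1{m(y|a)}\int\varphi(x)\,\chi(g(y|x))\,g(y|x)\,f(\dd x|a).
\end{equation}
Both integrands are bounded and jointly continuous, so both integrals are continuous in $(a,y)$.

Fix $(a,y)$ and approach it by a sequence in the dense subset.
Take $\varphi=1$ and a $\chi\ge0$ for which the right integral is positive at $(a,y)$.
This shows that $1/m$ converges along the sequence to some $c\in[0,\infty)$.
Passing to the limit for all $\varphi$ and $\chi$, and then letting $\chi$ increase to $1$, gives
\[
 K(\dd x\,|\,a,y)=c\,g(y\,|\,x)\,f(\dd x\,|\,a).
\]
The left side is a probability measure, so $c>0$ and $m(y\,|\,a)=1/c$.
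Thus~\eqref{eq:bayes} and~\eqref{eq:cutoff} hold everywhere.
Finally, \eqref{eq:cutoff} expresses the positive function $1/m$ locally as a ratio of continuous functions.
\end{proof}

In particular, $g\circ f$ is a sensor with density $m$.
Tensor products of sensors are sensors too.
Hence so is the joint use of several sensors on one input.

\begin{lem}\label{lem:self}
If $X$ is observable, then there is an injective sensor $X\to X$.
\end{lem}

\begin{proof}
Let $p$ be a state of full support, $g\colon X\to Y$ an injective sensor, and $m(y)=\int g(y\,|\,x)\,p(\dd x)$.
By Lemma~\ref{lem:bayes}, the posterior $Y\to X$ is a sensor with density $g(y\,|\,x)/m(y)$ relative to $p$.
Precomposing it with $g$ gives a sensor $h\colon X\to X$ with the finite continuous density
\[
 h(x'\,|\,x)=\int\frac{g(y\,|\,x)\,g(y\,|\,x')}{m(y)}\,\nu(\dd y).
\]
If $x_1$ and $x_2$ give the same measure, then their densities agree everywhere.
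Therefore
\[
 \int\frac{\big(g(y|x_1)-g(y|x_2)\big)^2}{m(y)}\,\nu(\dd y)
 =h(x_1|x_1)-h(x_1|x_2)-h(x_2|x_1)+h(x_2|x_2)=0.
\]
Injectivity of $g$ gives $x_1=x_2$.
\end{proof}

\subsection{The space of log-likelihoods}

We have no derivatives at our disposal.
In their place we use the fact that a sum of many copies of a path stays close to a straight line.

\begin{lem}\label{lem:paths}
Let $\gamma_1,\dots,\gamma_d\colon[0,1]\to\R^d$ be continuous, and suppose that the vectors $\gamma_j(1)-\gamma_j(0)$ form a basis.
Put $r_i(s)=\min(1,\max(0,s-i))$ and
\[
 \Gamma(u)=\sum_{j=1}^d\sum_{i=0}^{M-1}\gamma_j(r_i(u_j)),\qquad u\in[0,M]^d.
\]
If the integer $M$ is large enough, then:
\begin{enumerate}
\item $\Gamma$ separates antipodal points of the sphere inscribed in $[0,M]^d$;
\item the image of $\Gamma$ contains an open ball.
\end{enumerate}
\end{lem}

\begin{proof}
After a linear change in the target, assume that the basis is the standard one.
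For each $j$, at most one of the numbers $r_i(u_j)$ lies strictly between $0$ and $1$.
Hence $e(u)=\Gamma(u)-\Gamma(0)-u$ satisfies $|e(u)|\le C$, with $C$ independent of $M$.

Take $M>2C$.
Antipodal points are at distance $M$, which proves (i).
If $w$ is within $M/2-C$ of the centre of the cube, then $u\mapsto w-e(u)$ maps the inscribed closed ball into itself.
A fixed point satisfies $\Gamma(u)=\Gamma(0)+w$, which proves (ii).
\end{proof}

\begin{defn}
The space $V_X$ is the real span of the constant functions on $X$ and of the functions
\begin{equation}\label{eq:llr}
 x\longmapsto\log h(z\,|\,x)-\log h(z'\,|\,x),
\end{equation}
where $h\colon X\to Z$ ranges over all sensors with path-connected $Z$, and $z,z'\in Z$.
\end{defn}

\begin{prop}\label{prop:pkd}
Suppose that $X$ has a state of full support, and that its states inject into $\R^N$ continuously for total variation.
Then $\dim V_X\le N+1$.
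\end{prop}

\begin{proof}
Otherwise, with $d=N+1$, there are functions $\ell_1,\dots,\ell_d$ of the form~\eqref{eq:llr} such that $1,\ell_1,\dots,\ell_d$ are linearly independent.
Choose a linear map $\Lambda$ from functions on $X$ to $\R^d$, formed from finitely many point evaluations, that sends $1$ to zero and the $\ell_j$ to the standard basis.
Write
\[
 \ell_j=\log h_j(z_j(1)\,|\,\cdot)-\log h_j(z_j(0)\,|\,\cdot)
\]
for a continuous path $z_j$ in the output space of $h_j$.
Apply Lemma~\ref{lem:paths} to the paths $\gamma_j(r)=\Lambda\big(\log h_j(z_j(r)\,|\,\cdot)\big)$.

Let $p$ have full support.
For $u\in[0,M]^d$, let $\pi_u$ be the posterior of $p$ for the likelihood
\[
 L_u(x)=\prod_{j=1}^d\prod_{i=0}^{M-1}h_j\big(z_j(r_i(u_j))\,\big|\,x\big).
\]
By Lemma~\ref{lem:bayes}, $\pi_u$ is a state of $\catC$, and its density relative to $p$ is pointwise continuous in $u$.
By Scheff\'e's lemma, $u\mapsto\pi_u$ is continuous in total variation.

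The inscribed sphere has dimension $N$.
So Borsuk--Ulam and the injection into $\R^N$ give antipodal points $u,u'$ with $\pi_u=\pi_{u'}$.
Then $L_u/L_{u'}$ is constant $p$-almost everywhere, and hence everywhere by continuity and full support.
This gives
\[
 \Gamma(u)=\Lambda(\log L_u)=\Lambda(\log L_{u'})=\Gamma(u'),
\]
contradicting Lemma~\ref{lem:paths}(i).
\end{proof}

We will twice use an elementary fact.
If a function of several variables lies in a fixed finite-dimensional space in each variable separately, then it lies in the tensor product of these spaces.
To see this, expand in one variable at a time, recovering the coefficients from finitely many point evaluations.

\begin{lem}\label{lem:product}
If $V_X$ and $V_{X'}$ are finite-dimensional, then so is $V_{X\otimes X'}$.
\end{lem}

\begin{proof}
Fixing one input of a sensor on $X\otimes X'$ with a Dirac state gives a sensor on the other factor.
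So $V_{X\otimes X'}\subseteq V_X\otimes V_{X'}$.
\end{proof}

\section{Gaussian structure from finite dimension}\label{sec:gauss}

\subsection{States}

\begin{defn}
Suppose that $X$ is path-connected with $\dim V_X<\infty$.
Let $g\colon X\to X$ be an injective sensor, and fix $y_0\in X$.
A \newterm{chart} associated with $g$ is a map $S\colon X\to\R^d$ such that $1,S_1,\dots,S_d$ is a basis of the span of $1$ and the functions $\log g(y\,|\,\cdot)-\log g(y_0\,|\,\cdot)$, for $y\in X$.
\end{defn}

A chart exists and is continuous.
Expanding in this basis gives
\begin{equation}\label{eq:expfam}
 \log g(y\,|\,x)=\ip{S(x)}{t(y)}+b(y)-\alpha(x),\qquad \alpha(x)=-\log g(y_0\,|\,x).
\end{equation}
The coefficients $t$ and $b$ are continuous, since they can be recovered from finitely many values of $x$.
Moreover $t(y_0)=0$, and $t(X)$ spans $\R^d$ because the basis is minimal.
Integrating over $y$ shows that
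\begin{equation}\label{eq:alpha}
 \alpha=a\circ S,\qquad a(\sigma)=\log\int e^{\ip{\sigma}{t(y)}+b(y)}\,\nu(\dd y).
\end{equation}
So $g(x)$ depends on $x$ only through $S(x)$, and $S$ is injective.

\begin{prop}\label{prop:gaussian}
Let $X$ be path-connected, with a state of full support and with $\dim V_X<\infty$.
Let $S\colon X\to\R^d$ be a chart.
Then $S_*p$ is Gaussian for every state $p$ on $X$.
If $p$ has full support, then $S_*p$ is nondegenerate.
\end{prop}

\begin{proof}
We may assume $d\ge1$.
Put $D=\dim V_X$, and consider the sumsets
\[
 \Sigma_k=\{t(y_1)+\dots+t(y_k): y_1,\dots,y_k\in X\}.
\]
They increase with $k$ because $t(y_0)=0$.
Join $y_0$ by paths to $d$ points whose images under $t$ form a basis.
Lemma~\ref{lem:paths}(ii) then gives an integer $R$ and an open ball $B\subseteq\Sigma_R$.

Fix a state $p$ and an integer $k\ge R+\max(R,D)$.
For $l\ge 1$ define
\[
 \psi_l(\eta)=\log\int e^{\ip{S(x)}{\eta}-l\alpha(x)}\,p(\dd x).
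\]
Lemma~\ref{lem:bayes} for $g^{(l)}$ shows that $\psi_l$ is finite on $\Sigma_l$.
As a logarithmic Laplace transform, $\psi_k$ is therefore finite and real-analytic on the interior $\Omega$ of the convex hull of $\Sigma_k$.

\medskip
\noindent\emph{Step 1: a functional equation.}
Let $1\le m<k$.
Send $y$ to the posterior of $p$ given $m$ observations from $g$, all equal to $y$.
This is a morphism $X\to X$, obtained from~\eqref{eq:bayes} by precomposing with a copy morphism.
Following it with $g^{(k-m)}$ gives a sensor with path-connected output.
By~\eqref{eq:expfam}, its log-density at $(y_1,\dots,y_{k-m})$ is
\[
 \sum_i b(y_i)+\psi_k\Big(m\,t(y)+\sum_i t(y_i)\Big)-\psi_m\big(m\,t(y)\big).
\]
Consequently, for all $\eta,\eta'\in\Sigma_{k-m}$,
\[
 \Big[\,y\mapsto\psi_k(\eta+m\,t(y))-\psi_k(\eta'+m\,t(y))\,\Big]\in V_X.
\]
A finite-dimensional function space is closed under pointwise limits.
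We may thus differentiate in $\eta$ at interior points of $\Sigma_{k-m}$, as often as we like.

Let $F$ be any first partial derivative of $\psi_k$.
For every differential operator $E$ with constant complex coefficients, we obtain
\begin{equation}\label{eq:key}
 \Big[\,y\mapsto(EF)(\eta+m\,t(y))\,\Big]\in V_X\otimes\mathbb{C}
 \qquad\text{for all }\eta\in\operatorname{int}\Sigma_{k-m}.
\end{equation}

\medskip
\noindent\emph{Step 2: $F$ is an exponential polynomial.}
Fix $\eta\in B$ and a coordinate $i$.
For $r\ge0$, consider the function
\[
 (y_1,\dots,y_R)\longmapsto(\partial_i^rF)\big(\eta+t(y_1)+\dots+t(y_R)\big).
\]
Adding any $R-1$ of the terms $t(y_j)$ to $\eta$ gives an interior point of $\Sigma_{2R-1}\subseteq\Sigma_{k-1}$.
By~\eqref{eq:key} with $m=1$, the function therefore lies in $V_X$ in each variable separately.
So it lies in $V_X^{\otimes R}$, and the functions for $r=0,\dots,D^R$ are linearly dependent.

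Hence there is a nonzero polynomial $P_i$ with $P_i(\partial_i)F=0$ on $\eta+B$.
Solving these $d$ ordinary differential equations on a small box, and continuing analytically to the convex set $\Omega$, gives
\[
 F(\zeta)=\sum_\lambda Q_\lambda(\zeta)\,e^{\ip{\lambda}{\zeta}}\qquad(\zeta\in\Omega).
\]
The sum is over finitely many distinct $\lambda\in\mathbb{C}^d$, the $Q_\lambda$ are nonzero polynomials, and the pairing is bilinear.

\medskip
\noindent\emph{Step 3: $F$ is a polynomial.}
Let $\lambda$ occur in this sum.
There is an operator $E$ with $EF=e^{\ip{\lambda}{\cdot}}$.
Indeed, for any other exponent $\lambda'$, choose $i$ with $\lambda'_i\ne\lambda_i$.
A high power of $\partial_i-\lambda_i'$ removes the $\lambda'$-term and leaves the $\lambda$-term nonzero.
A product of operators $\partial_i-\lambda_i$ then reduces the remaining polynomial to a nonzero constant.

For $1\le m\le D$, the ball $B$ is contained in $\Sigma_{k-m}$.
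So~\eqref{eq:key} puts the function $y\mapsto e^{m\ip{\lambda}{t(y)}}$ in $V_X\otimes\mathbb{C}$.
Together with the constant function, these are $D+1$ elements of a space of dimension $D$.
The values of $e^{\ip{\lambda}{t(y)}}$ are therefore roots of a nonzero polynomial, and so lie in a finite set.

It follows that the continuous function $\ip{\lambda}{t(y)}$ takes only countably many values on the connected space $X$.
It is thus constant, and it vanishes at $y_0$.
Since $t(X)$ spans $\R^d$, we get $\lambda=0$.
All first partial derivatives of $\psi_k$ are therefore polynomials on $\Omega$, and so is $\psi_k$.

\medskip
\noindent\emph{Step 4: Gaussianity after reweighting.}
The measure $\mu_k=S_*(e^{-k\alpha}p)$ has Laplace transform $e^{\psi_k}$.
Multiply it by $e^{\ip{\cdot}{\eta}}$ for some $\eta\in\Omega$, and normalize.
The resulting probability measure has a moment generating function that is the exponential of a polynomial near zero.
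By analytic continuation, each of its one-dimensional projections has a characteristic function that is the exponential of a polynomial.
Marcinkiewicz's theorem shows that it is Gaussian.
Undoing the exponential factor, $\mu_k$ is a positive multiple of a Gaussian measure.

\medskip
\noindent\emph{Step 5: removing the weights.}
First let $p$ have full support.
Then $\mu_k$ is nondegenerate, since otherwise a nontrivial affine function of $S$ would vanish on $X$.
The same holds for $\mu_{k+1}$, which equals $e^{-a}\mu_k$ by~\eqref{eq:alpha}.
Comparing the two Gaussian densities gives $\alpha=q\circ S$ almost everywhere for $p$, with $q$ a polynomial of degree at most two.
By continuity this identity holds on all of $X$.

For an arbitrary state $p$, we now have $S_*p=e^{kq}\mu_k$.
On the affine subspace supporting $\mu_k$, this probability measure has a Lebesgue density that is the exponential of a polynomial of degree at most two.
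It is therefore Gaussian, and it is nondegenerate whenever $\mu_k$ is.
\end{proof}

\subsection{Morphisms and observations}

\begin{thm}\label{thm:main}
Let $X$ be a path-connected observable object of a Feller category.
Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $X$ is finite-dimensional.
\item There is a continuous injection $S\colon X\to\R^d$ such that $S_*p$ is Gaussian for every state $p$ on $X$.
\end{enumerate}
Call $X$ a \newterm{Gaussian object} in this case, and equip every Gaussian object with a chart.
Then:
\begin{enumerate}
\item The image of each chart has full Lebesgue measure.
\item A tensor product of Gaussian objects is a Gaussian object, and the product of their charts is a chart.
\item For every morphism $f\colon X\to X'$ between Gaussian objects with charts $S$ and $S'$, there are $M,\mu,\Sigma$ such that
\[
 S'_*f(x)=\Nor(MS(x)+\mu,\Sigma)\qquad\text{for all }x\in X.
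\]
\item Let $X$ be Gaussian and $Y$ any object, and let $(x,y)$ be distributed according to a state on $X\otimes Y$.
Then there is a Borel map $T\colon Y\to\R^d$ such that $(S(x),T(y))$ is jointly Gaussian and $S(x)-T(y)$ is independent of $y$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a).
Proposition~\ref{prop:pkd} and Lemma~\ref{lem:self} provide a chart, and Proposition~\ref{prop:gaussian} gives (b).

Assume (b).
By Lusin--Souslin, $S$ generates the Borel $\sigma$-algebra of $X$.
So $p$ is determined by the mean and covariance of $S_*p$.
For Gaussian measures these parameters are continuous even under weak convergence, which gives (a).

(i) The Borel set $S(X)$ carries a nondegenerate Gaussian measure.

(ii) Products of states of full support have full support, and products of injective sensors are injective.
By Lemma~\ref{lem:product}, $V_{X\otimes X'}$ is finite-dimensional.
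If $S$ and $S'$ are associated with $g$ and $g'$, then $(S,S')$ is a chart associated with $g\otimes g'$.
Now apply Proposition~\ref{prop:gaussian}.

(iii) Draw $x$ from a state $p$ of full support and $x'$ from $f(x)$.
By (ii), the pair $(S(x),S'(x'))$ is Gaussian.
Conditioning on $x$ is the same as conditioning on $S(x)$, so the formula holds for $p$-almost every $x$.
Both sides are weakly continuous, so it holds for every $x$.

(iv) Let $K\colon Y\to X$ be a conditional in $\catC$.
Given $y$, draw $x_1,x_2,\dots$ independently from $K(y)$.
Each tuple $(x_1,\dots,x_j)$ is distributed according to a state of $\catC$.
So the vectors $S(x_i)$ are jointly Gaussian by (ii).

Their averages converge in $L^2$ to $T(y)=\E[S(x)\,|\,y]$.
Hence $T(y)$, $S(x_1)$ and $S(x_2)$ are jointly Gaussian as well.
The residuals $\varepsilon_i=S(x_i)-T(y)$ are centred and independent given $y$.
They are therefore uncorrelated and, being jointly Gaussian, independent.
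For every bounded measurable $\varphi$, we conclude that
\[
 \operatorname{Var}\big(\E[\varphi(\varepsilon_1)\,|\,y]\big)
 =\operatorname{Cov}\big(\varphi(\varepsilon_1),\varphi(\varepsilon_2)\big)=0.
\]
Thus $\varepsilon_1$ is independent of $y$.
\end{proof}

\section{The Bayes filter in finite dimension}\label{sec:filter}

\subsection{Uniqueness of the Kalman filter}

Part (iv) of Theorem~\ref{thm:main} says that any observation of a Gaussian object amounts to a linear Gaussian measurement followed by irrelevant noise.
This determines the filter.

\begin{thm}\label{thm:kalman}
Consider a hidden Markov model in a Feller category.
Suppose that its state spaces $X_t$ are path-connected, observable and finite-dimensional; the observation spaces $Y_t$ are arbitrary.
Then there are charts $S_t$ on $X_t$ and Borel maps $T_t$ on $Y_t$ such that
\[
 u_t=S_t(x_t),\qquad z_t=T_t(y_t)
\]
form a hidden Markov model in $\gauss$.
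For every $r\le n$, the conditional laws of $x_{[n]}$ given $y_{[r]}$ and given $z_{[r]}$ agree almost surely.

In the coordinates $u_t$, the Bayes filter and Bayes smoother are therefore almost surely the Kalman filter and RTS smoother applied to the data $z_t$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, the initial state is Gaussian and the transitions are linear Gaussian in the charts.
Apply part (iv) of that theorem to the law of $(x_t,y_t)$ to obtain $T_t$.
Since $(u_t,z_t)$ is Gaussian, the conditional law of $z_t$ given $x_t$ is almost surely $G_t(u_t)$ for a linear Gaussian kernel $G_t$.

Since $u_t-z_t$ is independent of $y_t$, the variables $x_t$ and $y_t$ are independent given $z_t$.
Let $H_t$ be a regular conditional law of $y_t$ given $z_t$.
For almost every $x_t$, we can then generate $(z_t,y_t)$ by drawing $z_t$ from $G_t(u_t)$ and $y_t$ from $H_t(z_t)$.

Substitute this into the factorization of the hidden Markov model.
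Its joint law is obtained by running the Gaussian model $(u_t,z_t)$ and afterwards drawing each $y_t$ independently from $H_t(z_t)$.
So $x_{[n]}$ and $y_{[r]}$ are independent given $z_{[r]}$.
As $z_{[r]}$ is a function of $y_{[r]}$, the two conditional laws agree.
\end{proof}

\subsection{Classification}

\begin{cor}\label{cor:nogo}
In a Feller category, the following hold.
\begin{enumerate}
\item A compact, path-connected, observable object with more than one point is not finite-dimensional.
\item If $X$ is a Gaussian object and $A$ is countable, then every state on $X\otimes A$ is a product measure.
\item Suppose that $\R^d$ is a finite-dimensional object and that $x\mapsto\Nor(x,\id)$ is a morphism on it.
Then every morphism $\R^d\to\R^d$ is linear Gaussian.
\end{enumerate}
\end{cor}

\begin{proof}
(i) A compact subset of $\R^d$ has full Lebesgue measure only if $d=0$, and charts are injective.

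(ii) The Gaussian vector $T(y)$ of Theorem~\ref{thm:main}(iv) takes countably many values, so it is almost surely constant.
Hence $S(x)$ is independent of $y$.

(iii) The given morphism is an injective sensor, and its values have full support.
The identity map is a chart associated with it.
Apply Theorem~\ref{thm:main}(iii).
\end{proof}

\begin{thm}\label{thm:class}
Let $\catC$ be a Feller category whose objects are the tensor products of a family of observable objects, each of them finite or path-connected.
Then all objects are finite-dimensional if and only if the path-connected generators have charts in which every morphism is the tensor product of a stochastic matrix and a linear Gaussian kernel.
In that case the charts define a faithful Markov functor
\[
 \catC\longrightarrow\finstoch\times\gauss.
\]
\end{thm}

\begin{proof}
If all morphisms have this form, then every state is continuously encoded by a probability vector, a mean and a covariance matrix.

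Conversely, suppose that all objects are finite-dimensional.
Choose charts on the path-connected generators and take product charts on their products.
After reordering factors, any morphism has the form $f\colon A\otimes X\to A'\otimes X'$, with $A,A'$ finite and $X,X'$ Gaussian.

Draw $a$ and $x$ independently from states of full support, and draw $(a',x')$ from $f(a,x)$.
By Corollary~\ref{cor:nogo}(ii), $(a,a')$ is independent of $(x,x')$.
The latter pair is Gaussian in the charts.
So there are a stochastic matrix $f_1$ and a linear Gaussian kernel $f_2$ such that, in the charts,
\[
 f(a,x)=f_1(a)\otimes f_2(S(x))
\]
for every $a$ and almost every $x$.
Continuity extends this to every $x$.

The pair $(f_1,f_2)$ is unique because $S(X)$ is dense.
It determines $f$ because charts are injective.
Uniqueness shows that the assignment preserves composition, tensor products and copying.
\end{proof}

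\subsection{Examples}

\begin{exmp}
Beta priors with Bernoulli observations are conjugate, as are Gamma priors with Poisson observations.
In both cases the parameter space is path-connected and the observation kernel is an injective sensor with countable output.
By Corollary~\ref{cor:nogo}(ii), the parameter space is not finite-dimensional in any Feller category containing the model.
Theorem~\ref{thm:class} similarly excludes switching linear systems, in which a random finite variable affects the law of a continuous one.
\end{exmp}

\begin{exmp}\label{ex:circle}
The circle does support Feller categories.
Take its powers as objects.
Let a morphism draw finitely many auxiliary points, with a positive density that is jointly continuous in these points and the input.
Each output is then an input coordinate, an auxiliary point or a constant.

These kernels are closed under composition and tensor products.
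To condition, read off the revealed auxiliary points and draw the others by Bayes' formula, which is continuous by compactness.
Here the circle is observable, so Corollary~\ref{cor:nogo}(i) applies.
It also applies to every Feller subcategory that retains an injective sensor on the circle and a state of full support.

If we allow only constant densities, then the states on the circle are the Dirac measures and the uniform measure.
The circle is now finite-dimensional but has no injective sensor.
So observability cannot be dropped from Theorem~\ref{thm:main}.
The category $\finstoch$ shows that path-connectedness cannot be dropped either.
\end{exmp}

\begin{rmk}
These theorems classify calculi that are closed under composition, copying and conditioning.
They do not classify individual models with a finite-dimensional filter.
A model such as that of~\cite{SM} only needs one family of priors to survive its own prediction and update steps.
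The results also leave aside countably infinite state spaces and categories with discontinuous conditionals.
\end{rmk}

\section{Approximate filters in Markov categories}\label{sec:approx}

The extended and unscented Kalman filters keep their beliefs Gaussian although their models are nonlinear.
They do so by replacing each nonlinear map with a linear Gaussian kernel chosen according to the current belief.
Such a rule is not a single Markov kernel, so Theorem~\ref{thm:main} does not apply to it.
It is nevertheless a morphism in a Markov category with conditionals.

\subsection{The mean-field category}

In this section, $\catC$ is any Markov category with a chosen conditional for each morphism $A\to Y\otimes X$.

\begin{defn}
The \newterm{mean-field category} $\catC^{\mf}$ has the objects of $\catC$.
A morphism $F\colon X\to Y$ is a family of morphisms $F_p\colon X\to Y$ of $\catC$, indexed by the states $p$ on $X$.
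Composition and tensor product are
\[
 (G\circ F)_p=G_{F_p\circ p}\circ F_p,\qquad (F\otimes F')_p=F_{p_X}\otimes F'_{p_{X'}},
\]
where $p_X$ and $p_{X'}$ are the marginals of $p$.
Identities, swaps, copying and deletion are the constant families.
\end{defn}

So a string diagram is evaluated at $p$ by replacing each box with its component at the law of its own input.

\begin{prop}\label{prop:mf}
The category $\catC^{\mf}$ is a Markov category with the same states as $\catC$.
It has conditionals: for $F\colon A\to Y\otimes X$, one is given by
\begin{equation}\label{eq:mfcond}
 K_q=\text{the chosen conditional of }F_{q_A},
\end{equation}
where $q$ is a state on $A\otimes Y$ and $q_A$ is its first marginal.
\end{prop}

\begin{proof}
Both bracketings of $H\circ G\circ F$ have component $H_{q'}\circ G_q\circ F_p$ at $p$, where $q=F_p\circ p$ and $q'=G_q\circ q$.
Because deletion is natural in $\catC$, the marginals of $(F_{p_X}\otimes F'_{p_{X'}})\circ p$ are $F_{p_X}\circ p_X$ and $F'_{p_{X'}}\circ p_{X'}$.
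This gives the interchange law.

The monoidal structure maps are natural because they only regroup or permute marginals.
The coherence and comonoid equations involve only constant families.
The unit is terminal and has a single state, so the states of the two categories coincide.

Finally, evaluate the defining equation of a conditional at a state $p$ on $A$.
The input of $K$ has a law $q$ with $q_A=p$.
The equation therefore says that $K_q$ is a conditional of $F_p$ in $\catC$, which holds by~\eqref{eq:mfcond}.
\end{proof}

\subsection{The extended and unscented filters and smoothers}

Consider a map $\varphi$ between Euclidean spaces, with additive noise $\xi\sim\Nor(0,Q)$.
There are two standard ways to obtain a morphism $F$ of $\gauss^{\mf}$ from it.
\begin{enumerate}
\item For differentiable $\varphi$, the \newterm{first-order linearization} is
\[
 F_{\Nor(m,P)}(x)=\Nor\big(\varphi(m)+\mathrm{D}\varphi(m)(x-m),\,Q\big).
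\]
\item For the \newterm{sigma-point linearization}, choose for each Gaussian $p$ a finitely supported probability measure $\tilde p$ with the same mean and covariance.\footnote{The sigma-point weights are thus required to be nonnegative.}
Form the Gaussian with the same first two moments as $(x,\varphi(x)+\xi)$ for $x\sim\tilde p$.
Let $F_p$ be its conditional given the first component.
\end{enumerate}

The extended and unscented Kalman filters apply the Kalman prediction and update formulas to the first and second kind of linearization, respectively~\cite{Sarkka,LBD}.
They linearize the transition at the previous posterior and the observation at the prediction.
The associated RTS smoothers reuse the linearized transitions in their backward pass.

We recall the two abstract recursions, which hold in any Markov category with conditionals~\cite[Propositions~4.2 and~5.9]{FKMSW}.
A Bayes filter $\BF_t$ is obtained by conditioning
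\[
 D_t=(g_t\otimes\id)\circ\mathrm{copy}\circ f_t\circ\BF_{t-1}\;\colon\;Y_{[t-1]}\to Y_t\otimes X_t
\]
on $Y_t$, starting from $\BF_{-1}=\id_I$.
The smoother at time $t$ is obtained from the smoother at time $t+1$ by applying the conditional, given $X_{t+1}$, of
\[
 E_t=(f_{t+1}\otimes\id)\circ\mathrm{copy}\circ\BF_t\;\colon\;Y_{[t]}\to X_{t+1}\otimes X_t.
\]
To \newterm{instantiate} either morphism is to precompose it with the observed values.

\begin{thm}\label{thm:ekf}
Consider a model
\[
 x_t=\varphi_t(x_{t-1})+\Nor(0,Q_t),\qquad y_t=h_t(x_t)+\Nor(0,R_t),
\]
with Gaussian $x_0$ and positive definite $Q_t$ and $R_t$.
Regard it as a hidden Markov model $(f_t,g_t)$ in $\gauss^{\mf}$ by first-order linearization, assuming the maps are differentiable.
With the conditionals~\eqref{eq:mfcond}, the two recursions instantiate to the extended Kalman filter and the extended RTS smoother.

With sigma-point linearization instead, they instantiate to the unscented Kalman filter and the unscented RTS smoother.
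\end{thm}

\begin{proof}
Fix observed values $y_{[n]}$, and let $\delta_t$ be the Dirac state at $y_{[t]}$.
The instantiated filter is $\pi_t=(\BF_t)_{\delta_t}\circ\delta_t$.
By~\eqref{eq:mfcond}, $(\BF_t)_{\delta_t}$ is a conditional in $\gauss$ of $(D_t)_{\delta_{t-1}}$.

In the latter diagram, the input of $f_t$ has law $\pi_{t-1}$.
The input of $g_t$ has law
\[
 \pi_t^-=(f_t)_{\pi_{t-1}}\circ\pi_{t-1}.
\]
Substituting the fixed values $y_{[t-1]}$ into the conditional gives a conditional of the state
\[
 \big((g_t)_{\pi_t^-}\otimes\id\big)\circ\mathrm{copy}\circ\pi_t^-.
\]
Its $Y_t$-marginal has covariance at least $R_t$, so this conditional is unique in $\gauss$.
Its value at $y_t$ is the Kalman update of $\pi_t^-$ for the observation model linearized at $\pi_t^-$.
These are the asserted prediction and update steps.

In the instantiated smoother, the conditional of $E_t$ receives an input whose $Y_{[t]}$-marginal is $\delta_t$.
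By~\eqref{eq:mfcond}, it therefore conditions the state
\[
 \big((f_{t+1})_{\pi_t}\otimes\id\big)\circ\mathrm{copy}\circ\pi_t
\]
on $X_{t+1}$.
This conditional is unique because $Q_{t+1}$ is positive definite.
It is the RTS backward kernel for the transition linearized at $\pi_t$, as required.
\end{proof}

\begin{rmk}
The choice of conditionals matters in Theorem~\ref{thm:ekf}, and for the extended filter this is unavoidable.
Take a constant hidden state with prior $\Nor(0,1)$ and two observations
\[
 y=x+\Nor(0,1),\qquad y'=x^2+\Nor(0,1),
\]
with $y=2$.
If $y'$ is processed first, its linearization has slope zero and the final variance is $1/2$.
If $y$ is processed first, the slope is $2$ and the final variance is $1/6$.

In any Markov category, however, the two orders produce conditionals of the same joint state.
So no category in which that conditional is unique has the extended Kalman filter as its instantiated Bayes filter.
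In $\gauss^{\mf}$ the two conditionals are equal almost surely and differ at Dirac inputs.
\end{rmk}

\begin{thebibliography}{99}\small
\bibitem{ACS} B.~C. Arnold, E.~Castillo and J.~M. Sarabia. \emph{Conditional Specification of Statistical Models}. Springer, 1999.
\bibitem{BK} K.~Bannai and M.~Kurisaki. Bayesian filters via the stochastic category. arXiv:2611.03830, 2026.
\bibitem{BNP} O.~Barndorff-Nielsen and K.~Pedersen. Sufficient data reduction and exponential families. \emph{Math. Scand.} 22, 1968.
\bibitem{BHS} D.~Braithwaite, J.~Hedges and T.~St Clere Smithe. The compositional structure of Bayesian inference. In \emph{MFCS}, 2023.
\bibitem{ChoJacobs} K.~Cho and B.~Jacobs. Disintegration and Bayesian inversion via string diagrams. \emph{Math. Structures Comput. Sci.} 29, 2019.
\bibitem{DHM} R.~DeVore, R.~Howard and C.~Micchelli. Optimal nonlinear approximation. \emph{Manuscripta Math.} 63, 1989.
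\bibitem{FR} M.~Ferrante and W.~J. Runggaldier. On necessary conditions for the existence of finite-dimensional filters in discrete time. \emph{Systems Control Lett.} 14, 1990.
\bibitem{Fritz} T.~Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. \emph{Adv. Math.} 370, 2020.
\bibitem{FKMSW} T.~Fritz, A.~Klingler, D.~McNeely, A.~Shah-Mohammed and Y.~Wang. Hidden Markov models and the Bayes filter in categorical probability. arXiv preprint, 2024.
\bibitem{KLR} A.~M. Kagan, Yu.~V. Linnik and C.~R. Rao. \emph{Characterization Problems in Mathematical Statistics}. Wiley, 1973.
\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{Koopman} B.~O. Koopman. On distributions admitting a sufficient statistic. \emph{Trans. Amer. Math. Soc.} 39, 1936.
\bibitem{LBD} T.~Lefebvre, H.~Bruyninckx and J.~De Schutter. Comment on ``A new method for the nonlinear transformation of means and covariances in filters and estimators''. \emph{IEEE Trans. Automat. Control} 47, 2002.
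\bibitem{LC} T.~Levi-Civita. Sulle funzioni che ammettono una formula d'addizione del tipo $f(x+y)=\sum_i X_i(x)Y_i(y)$. \emph{Atti Accad. Naz. Lincei Rend.} 22, 1913.
\bibitem{Marcinkiewicz} J.~Marcinkiewicz. Sur une propri\'et\'e de la loi de Gauss. \emph{Math. Z.} 44, 1939.
\bibitem{Matousek} J.~Matou\v{s}ek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.
\bibitem{McKean} H.~P. McKean. A class of Markov processes associated with nonlinear parabolic equations. \emph{Proc. Nat. Acad. Sci. USA} 56, 1966.
\bibitem{Sarkka} S.~S\"arkk\"a. \emph{Bayesian Filtering and Smoothing}. Cambridge University Press, 2013.
\bibitem{Sawitzki} G.~Sawitzki. Finite dimensional filter systems in discrete time. \emph{Stochastics} 5, 1981.
\bibitem{SM} R.~L. Smith and J.~E. Miller. A non-Gaussian state space model and application to prediction of records. \emph{J. Roy. Statist. Soc. Ser. B} 48, 1986.
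\end{thebibliography}

\end{document}
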